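# A short proof of non-vanishing for Rankin–Selberg L-functions in short weight intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Wang proved that $L(1/2,f\otimes g)\neq0$ for a positive proportion of the level-one eigenforms $f$ with weight in $[K,K+K^\delta]$, for any $\delta>1/3$. We give a short proof that uses no stationary phase, no uniform Bessel asymptotics, and no quoted bound for shifted convolution sums or triple products. It also gives a larger proportion for every $\delta$. For $\delta=1$ the proportion rises from $33.15\%$ to $41.44\%$.

## 1. Introduction

Let $H_k$ be the set of normalized Hecke cusp forms of level one and even weight $k$. Fix $g\in H_\ell$ and a non-negative, non-zero $h\in C_c^\infty((0,\infty))$. Put $h_{K,L}(k)=h((k-1-K)/L)$ and
$$\sum_f^h\alpha(f)=\frac{2\pi^2}{k-1}\sum_{f\in H_k}\frac{\alpha(f)}{L(1,\mathrm{sym}^2f)},\qquad \mathcal A[\alpha]=\sum_{k\text{ even}}h_{K,L}(k)\sum_f^h\alpha(f).$$
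Write $L_f=L(1/2,f\otimes g)$, and let $I(f)$ be the indicator of $L_f\ne0$.

**Theorem 1.** *Fix $1/3<\delta\le1$ and $0<a<\min\{(3\delta-1)/8,\ 25/128\}$. As $K\to\infty$, uniformly for $K^\delta\le L\le K$,*
$$\mathcal A[I]\ge\big(1-(1+a)^{-3}-o(1)\big)\,\mathcal A[1].$$
*The same lower bound holds for the unweighted proportion of forms with $L_f\ne0$ among those of weight $K<k\le K+L$.*

**Theorem 2.** *For $K^{1/3}\le L\le K$ and $1\le r\le K$, with $\mathscr P_k(r)$ defined in (15),*
$$\mathcal A[\lambda_f(r)L_f^2]=\sum_{k\text{ even}}h_{K,L}(k)\mathscr P_k(r)+O\Big(K^\varepsilon\sqrt r\,\big((K/L)^{1/2}+LK^{-25/32}\big)\Big).$$

### Previous results

Following Sarnak [Sa], Lau, Liu and Ye [LLY] bounded the untwisted second moment for $L\ge K^{1/3+\varepsilon}$. Hoffstein and Lee [HL] obtained an untwisted asymptotic formula in the analogous Maass family.

Wang and Wang [WW, Theorem 1.1, Corollary 1.2] proved Theorem 1 in the smaller range
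$$a<\min\{(3\delta-1)/12,\ 25/174\}.$$
They proved Theorem 2 for $L\ge K^\delta$ with the larger error $K^\varepsilon\big(r(K/L)^{1/2}+r^{55/64}LK^{-25/32}\big)$. I know of no other proof of these results.

### What is new

The proof in [WW] expands both $L$-values and analyses the resulting Bessel integrals by uniform asymptotics and stationary phase. It then splits into two regimes. One uses Bernard's shifted convolution theorem, and the other uses Michel's triple product estimate. Three observations replace this analysis.

1. The first moment has an exact formula whose kernel has a quotient of gamma functions as its Mellin transform. This quotient **telescopes in $k$**, so summation by parts gives all the required cancellation (Lemma 4).
2. That one bound controls all shifts and all spectral parameters together. No preliminary truncation or division into regimes is needed (Proposition 6).
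3. The triple product bound follows in a few lines from raising operators and the product formula for $\cosh$ (Lemma 5). At level $q$ it saves essentially a factor $q$ over the estimate used in [WW], which allows a longer mollifier.

Besides textbook facts, the harmonic result uses only the Deshouillers–Iwaniec large sieve and the Kim–Sarnak bound. Both are also used in [WW]. No result of [WW] is assumed.

### Credit

Lemma 3 follows the method of Goldfeld and Zhang [GZ]. Second moments are built from exact first moments in [HL] and [BF]. The spectral expansion in §4 is Selberg's [Sel], and moving the contour past its poles is as in [LLY]. For fixed level, Lemma 5 is due to Good [Go]; our proof is a form of the positivity argument of [BR] and [A+].

The mollifier, the evaluation of the residue in §6 and the argument of §7 follow [WW]. A smooth cutoff, as in [P], makes zero-free regions unnecessary in §6.

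### Notation

Put $\lambda=\lambda_g$ and
$$\nu=\tfrac{\ell-1}2,\qquad A_\pm=\tfrac k2\pm\nu,\qquad T=K/L,\qquad \theta=\tfrac7{64},\qquad \langle x\rangle=1+|x|.$$
Note that $\ell\ge12$. We write $s=\sigma+it$ and $\beta=\operatorname{Re}z$, and $\tau(n)$ is the number of divisors of $|n|$. Throughout, $K$ is large, $K^{1/3}\le L\le K$, and sums over $k$ run over even $k\asymp K$. The fixed numbers $\varepsilon>0$ and $A$ are arbitrarily small and arbitrarily large, respectively.

## 2. An exact first moment

Put
$$\Gamma_k(z)=(2\pi)^{-2z}\frac{\Gamma(A_++z)\Gamma(A_-+z)}{\Gamma(A_+)\Gamma(A_-)},\qquad \gamma_k(s)=\frac{\Gamma(A_+)\Gamma(A_--s)}{\Gamma(A_-)\Gamma(A_++s)}.$$
Recall that $L(s,f\otimes g)=\zeta(2s)\sum\lambda_f(n)\lambda(n)n^{-s}$, and that $\Gamma_k(z)L(1/2+z,f\otimes g)$ is entire and even. Hence
$$L_f=\frac1{2\pi i}\int_{(\ell)}2e^{z^2}\Gamma_k(z)L(\tfrac12+z,f\otimes g)\frac{dz}z.\tag1$$
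We use Deligne's bound and the formulas of Petersson and Voronoi (see [IK]). For $(d,c)=1$ and $\psi\in C_c^\infty((0,\infty))$ they read
$$\sum_f^h\lambda_f(m)\lambda_f(n)=\delta_{mn}+2\pi i^k\sum_{c\ge1}\frac{S(m,n;c)}cJ_{k-1}\Big(\frac{4\pi\sqrt{mn}}c\Big),$$
$$\sum_m\lambda(m)e\Big(\frac{md}c\Big)\psi(m)=\frac{2\pi i^\ell}c\sum_m\lambda(m)e\Big(-\frac{m\bar d}c\Big)\int_0^\infty\psi(x)J_{\ell-1}\Big(\frac{4\pi\sqrt{mx}}c\Big)dx.$$

**Lemma 3.** *For every $n\ge1$,*
$$\sum_f^h\lambda_f(n)L_f=2\operatorname*{Res}_{u=0}\frac{\Gamma_k(u)\zeta(1+2u)\lambda(n)}{u\,n^{1/2+u}}+\frac1{\sqrt n}\sum_{m\ne n}\lambda(m)\tau(m-n)\phi_k\Big(\frac mn\Big).\tag2$$
*Here $\phi_k$ is smooth on $(0,1)\cup(1,\infty)$, and for $0<\sigma<A_-$,*
$$\begin{aligned}\int_0^1x^\nu\phi_k(x)(1-x)^{s-1}dx&=2\cos(\pi s)\Gamma(s)^2\gamma_k(s),\\ \int_1^\infty x^\nu\phi_k(x)(x-1)^{s-1}dx&=2\Gamma(s)^2\gamma_k(s).\end{aligned}\tag3$$

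*Proof.* Let $\operatorname{Re}u=2$. Apply Petersson's formula to $\sum^h_f\lambda_f(n)L(1/2+u,f\otimes g)$ and open the Kloosterman sums. Then apply Voronoi's formula with $\psi(x)=x^{-1/2-u}J_{k-1}(4\pi\sqrt{nx}/c)$. This $\psi$ is admissible: after a dyadic partition of unity, three integrations by parts bound the transforms of the pieces by $O_{k,n,c,u}(m^{-3/2})$ in total.

Substituting $y=4\pi\sqrt{nx}/c$, we obtain the absolutely convergent expression
$$\frac{\zeta(1+2u)\lambda(n)}{n^{1/2+u}}+\frac{(2\pi)^{2u}}{n^{1/2-u}}\sum_m\lambda(m)\phi_{k,u}\Big(\frac mn\Big)\Big\{\zeta(1+2u)\sum_c\frac{S(0,n-m;c)}{c^{1+2u}}\Big\},$$
where
$$\phi_{k,u}(x)=2\pi i^{k+\ell}\int_0^\infty(2/y)^{2u}J_{k-1}(y)J_{\ell-1}(y\sqrt x)\,dy.$$
The expression in braces is $\sum_{d\mid n-m}d^{-2u}$ if $m\ne n$, and $\zeta(2u)$ if $m=n$.

The reflection formula gives
$$\frac{\pi i^{k+\ell}}{\Gamma(1-A_-+u)}=\cos(\pi u)\Gamma(A_--u).\tag4$$
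The Weber–Schafheitlin integral [DLMF, 10.22.56–57] therefore becomes
$$\phi_{k,u}(x)=\begin{cases}2\pi i^{k+\ell}\dfrac{\Gamma(A_+-u)}{\Gamma(A_-+u)\Gamma(\ell)}\,x^\nu\,{}_2F_1(A_+-u,1-A_--u;\ell;x),&x<1,\\[3mm] 2\cos(\pi u)\Gamma(2u)(2\pi)^{-4u}\,\Gamma_k(-u)/\Gamma_k(u),&x=1,\\[2mm] 2\cos(\pi u)\dfrac{\Gamma(A_+-u)\Gamma(A_--u)}{\Gamma(k)}\,x^{u-k/2}\,{}_2F_1(A_+-u,A_--u;k;1/x),&x>1.\end{cases}$$
In particular, the sum over $m\ne n$ is holomorphic for $-1/2<\operatorname{Re}u<3$.

By the functional equation of $\zeta$, the two remaining terms add up to $(N(u)+N(-u))/\Gamma_k(u)$, where $N(u)=\Gamma_k(u)\zeta(1+2u)\lambda(n)n^{-1/2-u}$. Continuing to $u=0$ gives (2) with $\phi_k=\phi_{k,0}$.

To get (3), integrate the hypergeometric series termwise using the beta integral. Their $j$-th coefficients are $O_k(1/j)$, so this is legitimate. The resulting series are ${}_2F_1(A_+,1-A_-;\ell+s;1)$ and ${}_2F_1(A_+,A_--s;k;1)$. Now use (4) and Gauss's formula
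$${}_2F_1(a,b;c;1)=\frac{\Gamma(c)\Gamma(c-a-b)}{\Gamma(c-a)\Gamma(c-b)}.\qquad\square$$

**Lemma 4.** *Let $w$ be smooth and supported in the support of $h_{K,L}$, with $w^{(j)}\ll_jL^{-j}$ for all $j\geq0$. Put*
$$\Phi(x)=x^\nu\sum_kw(k)\phi_k(x),\qquad\Psi(s)=2\Gamma(s)^2\sum_kw(k)\gamma_k(s).$$
*For $\sigma$ in a fixed compact subset of $(0,\infty)$,*
$$e^{\pi|t|}\Psi(s)\ll LK^{-2\sigma}\langle t\rangle^{2\sigma-1}\langle t/T\rangle^{-10-2\sigma},\tag5$$
$$\Phi(x)\ll L\,(L^2|1-x|)^{-\sigma}.\tag6$$

*Proof.* Let $R_j(k)=\Gamma(A_--s)/\Gamma(A_++s-j)$. Replacing $k$ by $k+2$ increases $A_\pm$ by $1$, so
$$R_j(k+2)-R_j(k)=(j-2\nu-2s)R_{j-1}(k).$$
Since $|\Gamma(A_--s)|=|\Gamma(A_--\sigma+it)|$, Stirling's formula gives $R_j(k)\ll(K+|t|)^{j-2\nu-2\sigma}$. This is at most $K^{j-2\nu-2\sigma}$ if $j\le2\nu+2\sigma$.

The quotient $\Gamma(A_+)/\Gamma(A_-)$ is a polynomial in $k$ of degree $2\nu$. Its product with $w$ therefore has $j$-th differences $O(K^{2\nu}L^{-j})$. Summing by parts $j$ times gives
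$$\sum_kw(k)\gamma_k(s)\ll LK^{-2\sigma}(T/|t|)^j\qquad(0\le j\le2\nu+2\sigma).$$
Take $j=0$ for $|t|\le T$. Otherwise take $j=\lceil10+2\sigma\rceil$, which is allowed since $2\nu\ge11$. As $e^{\pi|t|}\Gamma(s)^2\ll\langle t\rangle^{2\sigma-1}$, this proves (5). Mellin inversion of (3) then gives (6). $\square$

## 3. Spectral tools

On $\Gamma_0(q)\backslash\mathbb H$ we use the coordinate $\xi=x+iy$ and the measure $dx\,dy/y^2$. Let $\int d\omega$ denote the sum over an orthonormal basis of Maass cusp forms, plus $\frac1{4\pi}\sum_{\mathfrak a}\int_{\mathbb R}dt$ over the Eisenstein series $E_{\mathfrak a}(\cdot,\frac12+it)$.

Each $\omega$ has Laplace eigenvalue $\frac14+t_\omega^2$. Its $n$-th Fourier coefficient, for $n\ne0$, is $\rho_\omega(n)\sqrt y\,K_{it_\omega}(2\pi|n|y)$. We quote two results.

* **Kim–Sarnak [KS].** Either $t_\omega$ is real, or it is purely imaginary with $|t_\omega|\le\theta$.
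* **The large sieve [DI, Theorem 2].** For $R\ge1$, $H\ge1/2$ and any complex $a_n$,
$$\int_{|t_\omega|\le R}\Big|\sum_{H<n\le2H}a_n\rho_\omega(\pm n)\Big|^2\frac{d\omega}{\cosh\pi t_\omega}\ll\Big(R^2+\frac{H^{1+\varepsilon}}q\Big)\sum|a_n|^2.$$

Let $U(\xi)=q^\nu y^\ell g(q\xi)\overline{g(\xi)}$, and let $c_\omega=\int U\bar\omega$ be its spectral coefficients.

**Lemma 5.** *For $R\ge1$,*
$$\int_{|t_\omega|\le R}|c_\omega|^2\cosh(\pi t_\omega)\,d\omega\ll q^\varepsilon R^{2\ell}.$$

*Proof.* Let $\mathsf R$ be the Maass raising operator, equal to $2iy\,\partial_\xi+j$ in weight $2j$. It obeys Leibniz's rule, intertwines the Laplacians $\Delta_{2j}$, and satisfies $\mathsf R^*\mathsf R=-\Delta_{2j}+j(j+1)$. All functions below decay exponentially at the cusps.

The function $G=y^{\ell/2}g$ is bounded, and $\mathsf R\overline G=0$. The function $G_q(\xi)=G(q\xi)$ has weight $\ell$ and eigenvalue $\frac\ell2(1-\frac\ell2)$. Hence $\|\mathsf R^nG_q\|_2^2=n!\,(\ell)_n\|G_q\|_2^2$, where $(b)_n=\Gamma(b+n)/\Gamma(b)$.

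Now $U=q^{-1/2}G_q\overline G$, so $\mathsf R^nU=q^{-1/2}(\mathsf R^nG_q)\overline G$. The surface has area $O(q^{1+\varepsilon})$. By Parseval's identity, for $n\ge1$,
$$\int|c_\omega|^2\prod_{j=0}^{n-1}\big(t_\omega^2+(j+\tfrac12)^2\big)\,d\omega=\|\mathsf R^nU\|_2^2\ll q^\varepsilon\,n!\,(\ell)_n.$$
Take $n=\lceil R^2\rceil$. Since $\cosh\pi t=\prod_{j\ge0}\big(1+t^2/(j+\frac12)^2\big)$, the product in the integral is $\gg(\frac12)_n^2\cosh\pi t_\omega$ when $|t_\omega|\le R$. Finally, $n!\,(\ell)_n/(\frac12)_n^2\asymp n^\ell$. $\square$

Lemma 5, the large sieve and Cauchy's inequality give
$$\int_{|t_\omega|\le R}\Big|c_\omega\sum_{H<n\le2H}a_n\rho_\omega(\pm n)\Big|\,d\omega\ll(qH)^\varepsilon R^{\ell+1}\Big(1+\frac H{qR^2}\Big)^{1/2}\Big(\sum|a_n|^2\Big)^{1/2}.\tag7$$

## 4. The off-diagonal term

For $\varepsilon\le\beta\le\ell$, put
$$w_z(k)=2z^{-1}e^{z^2}\zeta(1+2z)\Gamma_k(z)h_{K,L}(k).$$
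We have $|\Gamma_k(z)|\le\Gamma_k(\beta)\ll K^{2\beta}$, and $\partial_k^j\log\Gamma_k(z)\ll|z|K^{-j}$ for $j\ge1$. So Lemma 4 applies to the associated functions $\Phi_z$ and $\Psi_z$, with an extra factor $K^{2\beta}\langle z\rangle^{-A}$ in (5) and (6).

**Proposition 6.** *Let $q\le K$ be a positive integer and let $0<Q\le q$. Writing $x=m/(qn)$, we have*
$$E:=\frac1{2\pi i}\int_{(\ell)}Q^z\sum_{\substack{m,n\ge1\\m\ne qn}}\frac{\lambda(m)\lambda(n)\tau(qn-m)}{(qn)^{1+z}}\,x^{-\nu}\Phi_z(x)\,dz\ll K^\varepsilon\frac LK\big(T^{3/2}+K^{2\theta}\big).$$

*Proof.* The expression converges absolutely by (6). Put
$$\Delta=qn-m,\qquad\eta=|\Delta|/\max(m,qn)\in(0,1).$$

**Step 1: the weights.** If $\Delta<0$, then $x^{-\nu}=(1-\eta)^\nu$. This is the factor that the spectral expansion requires.

If $\Delta>0$, then $x=1-\eta$. Let $p(\eta)=\sum_{j<5\ell}p_j\eta^j$ be the Taylor polynomial of $(1-\eta)^{-2\nu}$, so that
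$$x^{-\nu}=(1-\eta)^\nu p(\eta)+O(x^{-\nu}\eta^{5\ell}).$$
By (6) with $\sigma=5\ell$, the error contributes $O(K^{3\ell}L^{1-10\ell})=O(1)$ to $E$. Thus, with $\pm$ the sign of $\Delta$,
$$E=\frac1{2\pi i}\int_{(\ell)}Q^z\sum_{\Delta\ne0}\frac{\tau(\Delta)}{|\Delta|^{1+z}}\sum_{qn-m=\Delta}\lambda(m)\lambda(n)(1-\eta)^\nu W_z^\pm(\eta)\,dz+O(1),\tag8$$
where
$$W_z^+(\eta)=\eta^{1+z}p(\eta)\Phi_z(1-\eta),\qquad W_z^-(\eta)=\Big(\frac\eta{1-\eta}\Big)^{1+z}\Phi_z\Big(\frac1{1-\eta}\Big).$$

The transforms $\widetilde W_z^\pm(s)=\int_0^1W_z^\pm(\eta)\eta^{-s-1}d\eta$ are holomorphic for $\beta>0$ and $\sigma<1+\beta$. We claim that for $0\le\sigma\le\beta+\frac23$,
$$\widetilde W_z^\pm(s)\ll\langle z\rangle^{-A}LK^{2\sigma-2}\langle t\rangle^{1+2\beta-2\sigma}\langle t/T\rangle^{-12-2\beta+2\sigma}.\tag9$$

For the plus sign, (3) gives
$$\widetilde W_z^+(s)=\sum_jp_j\cos(\pi s_j)\Psi_z(s_j),\qquad s_j=1+z-s+j.$$
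By (5), the term $j=0$ satisfies (9); the shift by $\operatorname{Im}z$ costs only a power of $\langle z\rangle$. Increasing $j$ by one multiplies the bound by $\langle t\rangle^2K^{-2}\langle t/T\rangle^{-2}\le1$.

For the minus sign, invert the second formula in (3) on the line with real part $1+\beta-\alpha$, where $\alpha\le\beta+\frac34$ is bounded. Since $\Psi_z$ decays exponentially, we may differentiate under the integral:
$$(\eta\partial_\eta)^jW_z^-(\eta)\ll\langle z\rangle^{-A}LK^{-2}\Big(\frac{K^2\eta}{1-\eta}\Big)^\alpha(1-\eta)^{-j}.$$
Take $\alpha=\beta+\frac34$ for $\eta\le K^{-2}$, and $\alpha=-j-1$ otherwise. Then $j$ integrations by parts give $\widetilde W_z^-(s)\ll\langle z\rangle^{-A}LK^{2\sigma-2}\langle t\rangle^{-j}$. This proves (9).

**Step 2: the spectral expansion.** For $\sigma>1$, the Poincaré series on $\Gamma_0(q)$ formed from $y^se^{-2\pi|\Delta|y}e(-\Delta\operatorname{Re}\xi)$ is bounded. Unfolding its integral against $U$ gives
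$$\frac{\Gamma(s+\ell-1)}{(4\pi)^{s+\ell-1}|\Delta|^{s}}\sum_{qn-m=\Delta}\lambda(m)\lambda(n)(1-\eta)^\nu\eta^s.$$
Its integral against a constant is zero. Its integral against $\omega$ is
$$\rho_\omega(\Delta)\int_0^\infty y^{s-3/2}e^{-2\pi|\Delta|y}K_{it_\omega}(2\pi|\Delta|y)\,dy=\rho_\omega(\Delta)\frac{\sqrt\pi\,\Gamma(s-\frac12+it_\omega)\Gamma(s-\frac12-it_\omega)}{(4\pi|\Delta|)^{s-1/2}\,\Gamma(s)}.$$
By Parseval's identity, with $C=\sqrt\pi(4\pi)^{\ell-1/2}$,
$$\sum_{qn-m=\Delta}\lambda(m)\lambda(n)(1-\eta)^\nu\eta^s=C|\Delta|^{1/2}\int c_\omega\rho_\omega(\Delta)B(s,t_\omega)\,d\omega,\tag{10}$$
where
$$B(s,\kappa)=\frac{\Gamma(s-\frac12+i\kappa)\Gamma(s-\frac12-i\kappa)}{\Gamma(s)\Gamma(s+\ell-1)}.$$
For $0\le\sigma\le\frac32$ and away from the poles, Stirling's formula gives
$$B(s,\kappa)\ll\big(\langle t-\kappa\rangle\langle t+\kappa\rangle\big)^{\sigma-1}\langle t\rangle^{2-2\sigma-\ell}e^{-\pi\max(0,|\kappa|-|t|)}.\tag{11}$$

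Insert $W_z^\pm(\eta)=\frac1{2\pi i}\int_{(3/2)}\widetilde W_z^\pm(s)\eta^sds$ into (8) and use (10). On this line, (7) and (11) give $\int|c_\omega\rho_\omega(\Delta)B(s,t_\omega)|\,d\omega\ll_q|\Delta|\langle t\rangle$. Also (9) gives $\widetilde W_z^\pm(s)\ll_K\langle z\rangle^{-A}\langle t\rangle^{-11}$. So everything converges absolutely, and
$$E=C\sum_\pm\int c_\omega\sum_{n\ge1}\frac{\tau(n)\rho_\omega(\pm n)}{\sqrt n}\,\frac1{2\pi i}\int_{(\beta)}\Big(\frac Qn\Big)^zV_z^\pm(t_\omega)\,dz\,d\omega+O(1),\tag{12}$$
where
$$V_z^\pm(\kappa)=\frac1{2\pi i}\int_{(2/3)}\widetilde W_z^\pm(s)B(s,\kappa)\,ds.$$
Moving $s$ to the line $\sigma=\frac23$ crossed no pole, since $\frac12+\theta<\frac23$. Initially $\beta=\ell$. By (9), we may now choose $\beta\in[\varepsilon,1]$ separately for each $n$ and $\omega$.

**Step 3: the size of $V_z^\pm$.** If $|\kappa|\le1$, move to the line $\sigma=\frac12+\theta+\varepsilon$. Then (9) and (11) give
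$$V_z^\pm(\kappa)\ll\langle z\rangle^{-A}LK^{-1+2\theta+2\varepsilon}.\tag{13}$$

If $\kappa$ is real and $1<|\kappa|\asymp R$, move to the line $\sigma=0$. The only poles crossed are $s=\frac12\pm i\kappa$, where $B$ has residues
$$\frac{\Gamma(\pm2i\kappa)}{\Gamma(\frac12\pm i\kappa)\Gamma(\ell-\frac12\pm i\kappa)}\ll R^{1/2-\ell}.$$
By (9), these poles contribute $O\big(\langle z\rangle^{-A}LK^{-1}R^{1/2-\ell+2\beta}\langle R/T\rangle^{-10}\big)$. The new line contributes
$$\ll\frac{L}{\langle z\rangle^{A}K^2}\int_{\mathbb R}\frac{\langle t\rangle^{3+2\beta-\ell}\,e^{-\pi\max(0,|\kappa|-|t|)}}{\langle t/T\rangle^{10}\langle t-\kappa\rangle\langle t+\kappa\rangle}\,dt\ll\frac{L\,R^{2-\ell+2\beta+\varepsilon}}{\langle z\rangle^{A}K^2\langle R/T\rangle^{10}}.$$
The hypothesis $L\ge K^{1/3}$ says that $R^{3/2}/K\le(R/T)^{3/2}$. Therefore
$$V_z^\pm(\kappa)\ll\langle z\rangle^{-A}\frac LK\,R^{1/2-\ell+2\beta+\varepsilon}\langle R/T\rangle^{-8}.\tag{14}$$

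**Step 4: summation.** Split (12) into blocks $H<n\le2H$ and $R/2<|t_\omega|\le R$, with $H=\frac12,1,2,\dots$ and $R=2,4,\dots$. Apply (14), and apply (7) with $a_n=\tau(n)n^{-1/2}(Q/n)^z$. A block contributes
$$\ll(qHR)^\varepsilon\,\frac LK\,R^{3/2}\langle R/T\rangle^{-8}\Big(\frac{qR^2}H\Big)^\beta\Big(1+\frac H{qR^2}\Big)^{1/2}.$$
Choose $\beta=\varepsilon$ if $H\le qR^2$, and $\beta=1$ otherwise. The sum over $H$ and $R$ is then $O(K^\varepsilon LK^{-1}T^{3/2})$.

For $|t_\omega|\le1$, the same argument with $R=1$ and (13) gives $O(K^\varepsilon LK^{-1+2\theta})$. $\square$

## 5. Proof of Theorem 2

We record the main terms using the Sato–Tate model. Let $\vartheta_p$ be independent angles with law $\frac2\pi\sin^2\vartheta\,d\vartheta$ on $[0,\pi]$. Let $X(n)$ be multiplicative, with $X(p^j)=\sin((j+1)\vartheta_p)/\sin\vartheta_p$. The $X(n)$ satisfy the Hecke relations, and $\mathbb E[X(m)X(n)]=\delta_{mn}$.

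For $\operatorname{Re}u,\operatorname{Re}z>\frac12$, put
$$\mathsf L(u)=\zeta(1+2u)\sum_n\frac{X(n)\lambda(n)}{n^{1/2+u}}=\prod_p\mathsf L_p(u),\qquad C_r(u,z)=\mathbb E[X(r)\mathsf L(u)\mathsf L(z)].$$
Elsewhere, such expectations are understood by meromorphic continuation. The main term in (2) is then
$$2\operatorname*{Res}_{u=0}u^{-1}\Gamma_k(u)\,\mathbb E[X(n)\mathsf L(u)].$$

Let $D(s)=L(s,g\otimes g)$. Its only pole is a simple pole at $s=1$. We have
$$C_r(u,z)=\frac{\zeta(1+2u)\zeta(1+2z)D(1+u+z)}{\zeta(2+2u+2z)}\prod_{p^j\|r}\frac{\mathbb E[X(p^j)\mathsf L_p(u)\mathsf L_p(z)]}{\mathbb E[\mathsf L_p(u)\mathsf L_p(z)]}.$$
Suppose that $|u|\le\frac1{20}$ and $\beta\ge-\frac25$. The numerators in the finite product are $O(j+1)$. The denominators are the Euler factors of the first quotient, so they are $\gg1$ in modulus. The finite product is therefore holomorphic and $O(r^\varepsilon)$. Define
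$$\mathscr P_k(r)=4\operatorname*{Res}_{z=0}\operatorname*{Res}_{u=0}\frac{e^{z^2}\Gamma_k(z)\Gamma_k(u)}{zu}\,C_r(u,z).\tag{15}$$

Expand one factor $L_f$ in $\mathcal A[\lambda_f(r)L_f^2]$ by (1). The Hecke relations for $f$ and $g$ give
$$\lambda_f(r)\sum_n\frac{\lambda_f(n)\lambda(n)}{n^{1/2+z}}=\sum_{b\mid d\mid r}\mu(b)\lambda(d/b)\sum_n\frac{\lambda(n)\lambda_f(qn)}{(bdn)^{1/2+z}},\qquad q=\frac{rb}d.$$
Now apply (2) to $\sum_f^h\lambda_f(qn)L_f$.

The second term of (2) contributes exactly $\sum_{b\mid d\mid r}\mu(b)\lambda(d/b)\sqrt Q\,E$, with $Q=r/d^2\le q$. By Proposition 6, this is within the error term of Theorem 2.

By linearity, the first term of (2) contributes
$$\sum_kh_{K,L}(k)\,\frac4{2\pi i}\int_{(\ell)}\operatorname*{Res}_{u=0}\frac{e^{z^2}\Gamma_k(z)\Gamma_k(u)}{zu}\,C_r(u,z)\,dz.$$
Move the contour to $\beta=-\frac25$. The only pole is at $z=0$, and it gives $\mathscr P_k(r)$. On the new line $\Gamma_k(z)\ll K^{-4/5}$. Computing the inner residue on the circle $|u|=1/\log K$ bounds the remainder by $O(LK^{-4/5+\varepsilon})$. Since $\frac45>\frac{25}{32}$, Theorem 2 follows. $\square$

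## 6. Mollification

Let $\delta$ and $a$ be as in Theorem 1, and put $\Lambda=2\log K$. Fix a real $F\in C_c^\infty(\mathbb R)$ vanishing on $[a,\infty)$. Write $1/L(s,f\otimes g)=\sum\mu_f(n)n^{-s}$, and set
$$M_f=\sum_n\frac{\mu_f(n)}{\sqrt n}F\Big(\frac{\log n}\Lambda\Big).$$
Let $Y$ be a fixed real polynomial in finitely many $\lambda_f(p)$. Inside $\mathbb E$, we replace $\lambda_f$ by $X$ in $Y$ and $M$. The harmonic result needs only $Y=1$.

**Proposition 7.** *For $j=0,1,2$, uniformly for $K^\delta\le L\le K$,*
$$\mathcal A[Y(L_fM_f)^j]=\big(m_j\,\mathbb EY+o(1)\big)\sum_kh_{K,L}(k),$$
*where*
$$m_0=1,\qquad m_1=F(0)-F'(0),\qquad m_2=m_1^2+\frac13\int_0^aF''(x)^2dx.$$

*Proof.* The case $j=0$ follows from Petersson's formula. By linearity, we may assume that $Y$ is a monomial.

**Error terms.** Each $\mu_f(p^i)$ is a polynomial in $\lambda_f(p)$ of degree at most $i$ with bounded coefficients, and it vanishes for $i>4$. So $\mu_f(n)$ is a combination of the $\lambda_f(r)$ with $r\mid n$, with coefficients $O(n^\varepsilon)$.

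Thus $YM_f$ involves only $\lambda_f(n)$ with $n\ll K^{2a}\le L$. For such $n$, (6) with $w=h_{K,L}$ shows that the second term of (2) contributes $O(K^{-A})$.

Similarly, $YM_f^2=\sum_{r\ll K^{4a}}y_r\lambda_f(r)$ with $\sum|y_r|\sqrt r\ll K^{4a+\varepsilon}$. The total error from Theorem 2 is
$$\ll LK^{4a+\varepsilon}\big(K^{-(3\delta-1)/2}+K^{-25/32}\big)=o(L).$$
It remains to show that
$$S_1=2\operatorname*{Res}_{u=0}\frac{\Gamma_k(u)}u\,\mathbb E[Y\mathsf L(u)M],\qquad S_2=4\operatorname*{Res}_{z=0}\operatorname*{Res}_{u=0}\frac{e^{z^2}\Gamma_k(z)\Gamma_k(u)}{zu}\,\mathbb E[Y\mathsf L(u)\mathsf L(z)M^2]$$
satisfy $S_j=m_j\mathbb EY+o(1)$, uniformly for $k\asymp K$.

**The Euler product.** Put
$$Z(u,z,v,w)=\mathbb E\Big[Y\,\frac{\mathsf L(u)\mathsf L(z)}{\mathsf L(v)\mathsf L(w)}\Big].$$
Suppose that all four variables have real part greater than $-\frac1{12}$. Then
$$\log\mathsf L_p(u)=\frac{X(p)\lambda(p)}{p^{1/2+u}}+\frac{(X(p)^2-2)(\lambda(p)^2-2)}{2p^{1+2u}}+O(p^{-5/4}).$$
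Since $\mathbb EX(p)=0$ and $\mathbb EX(p)^2=1$, the Euler factor of $Z$ at a prime not occurring in $Y$ is
$$1+\frac{\lambda(p)^2}{2p}(p^{-u}+p^{-z}-p^{-v}-p^{-w})^2-\frac{\lambda(p)^2-2}{2p}(p^{-2u}+p^{-2z}-p^{-2v}-p^{-2w})+O(p^{-5/4}).$$
Hence
$$Z=Z_0\cdot\frac{\zeta(1+2u)\zeta(1+2z)}{\zeta(1+2v)\zeta(1+2w)}\cdot\frac{D(1+2v)D(1+2w)D(1+u+z)D(1+v+w)}{D(1+u+v)D(1+u+w)D(1+z+v)D(1+z+w)},\tag{16}$$
where $Z_0$ is holomorphic and bounded in this region.

Setting $(v,w)=(u,z)$ shows that $Z_0(u,z,u,z)=\mathbb EY$. So near the origin,
$$Z=\big(\mathbb EY+O(|u|+|z|+|v|+|w|)\big)\frac{(u+v)(u+w)(z+v)(z+w)}{4uz(u+z)(v+w)}.\tag{17}$$

**The main terms.** The function $\widehat F(v)=\int F(x)e^{vx}dx$ is entire and decays rapidly in vertical strips. On any vertical line,
$$\frac1{2\pi i}\int\widehat F(v)\,v^je^{-vx}dv=(-1)^jF^{(j)}(x).\tag{18}$$
Therefore
$$\mathbb E[Y\mathsf L(u)\mathsf L(z)M^2]=\frac1{(2\pi i)^2}\int_{(\Lambda)}\int_{(\Lambda)}\widehat F(v)\widehat F(w)\,Z\Big(u,z,\frac v\Lambda,\frac w\Lambda\Big)\,dv\,dw.$$
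This holds first for $\operatorname{Re}u,\operatorname{Re}z>\frac12$, and then near $u=z=0$ by continuation using (16).

Replace $u,z$ by $u/\Lambda,z/\Lambda$, and compute the residues in $S_2$ on the circles $|u|=\frac18$ and $|z|=\frac14$. For $\operatorname{Re}v,\operatorname{Re}w\ge1$, each factor $\zeta$ or $D$ in (16) involving $v$ or $w$ is evaluated at real part at least $1+1/(2\Lambda)$. The Euler products then show that $Z\ll\Lambda^{O(1)}$.

We may therefore move to $\operatorname{Re}v=\operatorname{Re}w=1$ and restrict to $|v|,|w|\le\Lambda^{1/2}$, with error $o(1)$. In this range (17) applies, and $\Gamma_k(u/\Lambda)=e^u+O(1/\Lambda)$. Extending the integrals to the full lines again, we get
$$S_2=\frac{\mathbb EY}{(2\pi i)^2}\int_{(1)}\int_{(1)}\widehat F(v)\widehat F(w)\,J(1)\,dv\,dw+o(1),$$
where
$$J(y)=\operatorname*{Res}_{z=0}\operatorname*{Res}_{u=0}\frac{e^{y(u+z)}(u+v)(u+w)(z+v)(z+w)}{u^2z^2(u+z)(v+w)}.$$
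Direct calculation gives $J(0)=1$. Differentiating in $y$ cancels the factor $u+z$ and separates the variables, so $J'(y)=(v+w+yvw)^2/(v+w)$. Thus
$$J(1)=(1+v)(1+w)+\frac{v^2w^2}{3(v+w)}.$$
Write $1/(v+w)=\int_0^\infty e^{-(v+w)x}dx$ and use (18). This gives $S_2=m_2\mathbb EY+o(1)$.

For $S_1$, set $w=z$ in (16) and (17). The rational function becomes $(u+v)/(2u)$, and $\operatorname{Res}_{u=0}e^u(u+v)/u^2=1+v$. The same argument gives $S_1=m_1\mathbb EY+o(1)$. $\square$

**Proof of Theorem 1 with harmonic weights.** Suppose that $Y>0$ whenever its variables lie in $[-2,2]$. By Cauchy's inequality and Proposition 7,
$$\mathcal A[YI]\ge\frac{\mathcal A[YL_fM_f]^2}{\mathcal A[Y(L_fM_f)^2]}=\Big(\frac{m_1^2}{m_2}+o(1)\Big)\mathcal A[Y].$$
We have $m_1=\int_0^a(1+x)F''(x)\,dx$. The restriction of $F''$ to $[0,\infty)$ can be any function in $C_c^\infty((0,a))$, so let it tend to $1+x$ in $L^2(0,a)$. Then $m_1\to b:=((1+a)^3-1)/3$ and $m_2\to b^2+b/3$. Since $b/(b+\frac13)=1-(1+a)^{-3}$,
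$$\mathcal A[YI]\ge\big(1-(1+a)^{-3}-o(1)\big)\mathcal A[Y].\tag{19}$$
Take $Y=1$. $\square$

## 7. Removing the harmonic weights

Put $S_f=L(1,\mathrm{sym}^2f)$. For the last assertion of Theorem 1 we use, as in [WW], two known limits as $k\to\infty$:
$$\frac{12}{k-1}\sum_{f\in H_k}\lambda_f(n)\to\frac{\mathbf 1_{n\text{ is a square}}}{\sqrt n}\quad(n\text{ fixed}),\qquad\qquad\sum_f^hS_f^2\to\zeta(2)^3.$$
The first comes from the Eichler–Selberg trace formula [Ser]. The second is a case of [X, Proposition 4.1]. The $O(k^{1/2})$ forms omitted there are negligible, since $S_f\ll\log^3k$.

Let $\mathsf S=\zeta(2)\sum X(n^2)/n$, a series that converges in mean square. The two limits say that $\sum^h_fS_fY\to\mathbb E[\mathsf SY]$ and $\sum_f^hS_f^2\to\mathbb E[\mathsf S^2]$. Hence
$$\sum_f^h(S_f-Y)^2\to\mathbb E[(\mathsf S-Y)^2].$$
The partial Euler products of $\mathsf S$ are positive continuous functions of finitely many $X(p)$. So a positive polynomial $Y$ can make the right side arbitrarily small. By Cauchy's inequality, (19) therefore holds with $S_f$ in place of $Y$.

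Apply this to $h(u)$ and to $uh(u)$, multiply by $K$ and $L$ respectively, and add. Since $K+Lu=k-1$, the harmonic weights cancel:
$$\sum_kh_{K,L}(k)\sum_{f\in H_k}I(f)\ge\big(1-(1+a)^{-3}-o(1)\big)\sum_kh_{K,L}(k)\,\#H_k.$$
Finally, let $h$ approach the indicator of $(0,1)$ from below, and use $\#H_k=k/12+O(1)$. This completes the proof of Theorem 1. $\square$
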